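\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\let\ol\overline
\renewcommand\d{{\mathrm d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}

\title[Boyd's conductor 21 evaluation]{Plane areas\\ and Boyd's conductor 21 evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula $\m(x+1/x+y+1/y+3)=2L'(E,0)$, where $E$ is an elliptic curve of conductor~21.
It was conjectured by Boyd and established by Brunault and by Lal\'\i n, Samart and Zudilin.
The functional identity used by the last three authors is obtained here by writing a plane area as a sum of four areas,
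through the addition formulas for $\cos$ and $\cosh$. The $L$-value then comes from the square of one
Eisenstein series of weight~1. The proof needs no elliptic integrals, no $K$-theory and no general regulator formula,
and every step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The (logarithmic) Mahler measure of a nonzero Laurent polynomial $P(x,y)$ is the mean value
$$
\m(P)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{i\theta},e^{i\phi})|\,\d\theta\,\d\phi.
$$
Since the work of Deninger \cite{De97}, Boyd \cite{Bo98} and Rodriguez-Villegas \cite{RV}, one expects the measure of
$$
P_k(x,y)=x+\frac1x+y+\frac1y+k, \qquad k\in\Z\setminus\{0,\pm4\},
$$
to be a rational multiple of the derivative at $s=0$ of the $L$-function of the elliptic curve $P_k=0$.
Only a few cases are known; the case $k=1$, for instance, is due to Rogers and Zudilin \cite{RZ14}.

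Our subject is the case $k=3$. The curve $E:P_3=0$ has conductor 21, so by modularity $L(E,s)=L(f_{21},s)$, where
\begin{equation}\label{f21}
f_{21}(\tau)=q-q^2+q^3-q^4-2q^5+O(q^6), \qquad q=e^{2\pi i\tau},
\end{equation}
is the newform in $S_2(\Gamma_0(21))$. The sign of its functional equation is $+1$ (see \cite{Cr97}), and therefore
\begin{equation}\label{fe}
L'(f_{21},0)=\frac{21}{4\pi^2}L(f_{21},2)=21\int_0^\infty f_{21}(it)\,t\,\d t.
\end{equation}
Boyd's prediction $\m(P_3)=2L'(E,0)$ was first proved by Brunault \cite{Br16}, as an application of his formula for regulators of Siegel units.
Lal\'\i n, Samart and Zudilin \cite{LSZ} found a second proof, which passes through the polynomials
$$
P_{a,c}(x,y)=a\biggl(x+\frac1x\biggr)+y+\frac1y+c, \qquad a>0,\quad c\ge0,
$$
and their ``half-Mahler'' measures
\begin{equation}\label{half}
\m^{\mp}(P_{a,c})=\frac1\pi\int_0^\pi\arcosh\max\Bigl\{1,\pm\Bigl(a\cos\theta+\frac c2\Bigr)\Bigr\}\,\d\theta.
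\end{equation}
We keep this reduction and give new proofs of the two theorems on which it rests. The first is \cite[Theorem~2]{LSZ}.

\begin{theorem}\label{th1}
Let $0<k<4$, and put $a=\sqrt{(4+k)/(4-k)}$, $c=k/\sqrt{4-k}$. Then
$$
\m(P_k)=4\m^-(P_{a,c})-3\log a=\m^-(P_{a,c})-3\m^+(P_{a,c}).
$$
\end{theorem}

In \cite{LSZ} this is shown by differentiating in the parameter. That calls for a quadratic hypergeometric transformation
and for an identity between elliptic integrals of the first and third kinds, which is verified by a further long differentiation.
We regard $\pi\m^-(P_{a,c})$ as an area $\int u\,\d\theta$ instead (Section~\ref{jensen}).
In Section~\ref{areas} we write $u=u_1+u_2$ and $\theta=\theta_1+\theta_2$ so that one of the four integrals $\int u_i\,\d\theta_j$
is $\frac\pi4\m(P_k)$ and the other three are logarithms.

The second theorem is \cite[Theorem~3]{LSZ}.

\begin{theorem}\label{th2}
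We have
$$
\m^-(P_{\sqrt7,3})=\frac12L'(f_{21},0)+\frac38\log7.
$$
\end{theorem}

The proof in \cite{LSZ} starts from a modular equation of Ramanujan and uses Atkin--Lehner involutions to replace an arc of
the circle $|\tau|^2=1/21$ by a path between cusps. We borrow this idea in Section~\ref{modular}.
In \cite{LSZ} the choice of path is guided by tame symbols on a Weierstrass model. The integral is then evaluated by applying
the Mellit--Brunault formula \cite[Theorem~1]{Zu14} to two products, of nine and of six modular units.
We integrate along the line $\Re\tau=1/3$, where one of Ramanujan's two eta quotients has constant argument.
A single term is left, and Section~\ref{Lvalue} evaluates it directly with two devices of Rogers and Zudilin:
their change of variable \cite{RZ12}, which also underlies the Mellit--Brunault formula, and their telescoping integral
for cubic theta functions \cite[Lemma~1]{RZ14}.

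For $k=3$, Theorem~\ref{th1} reads $\m(P_3)=4\m^-(P_{\sqrt7,3})-\frac32\log7$. With Theorem~\ref{th2} this gives Boyd's formula.

\begin{corollary}
For the elliptic curve $E:P_3(x,y)=0$,
$$
\m(P_3)=2L'(E,0)=\frac{21}{2\pi^2}L(E,2).
$$
\end{corollary}

No result of \cite{Br16,LSZ,RZ12,RZ14,Zu14} is assumed below. Apart from the facts about $L(E,s)$ just recalled and Hasse's bound,
we use only Jensen's formula and classical properties of modular forms, which are stated where they are needed.

\section{Jensen's formula}\label{jensen}

Jensen's formula says that the mean of $\log|y-y_0|$ over $|y|=1$ is $\log\max\{1,|y_0|\}$.
For $x=e^{i\theta}$ we have $yP_{a,c}=y^2+2wy+1$ with $w=a\cos\theta+c/2$.
If $|w|\le1$, both roots lie on the unit circle. If $w=\pm\cosh u$ with $u>0$, the only root outside the circle is $\mp e^u$.
Hence, in the notation \eqref{half},
\begin{equation}\label{sum}
\m(P_{a,c})=\m^-(P_{a,c})+\m^+(P_{a,c}).
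\end{equation}
The next observation and its proof come from \cite[Section~2]{LSZ}.

\begin{lemma}\label{loga}
If $0\le c\le2(a-1)$, then $\m(P_{a,c})=\log a$.
\end{lemma}

\begin{proof}
Fix $y$ with $|y|=1$. The middle coefficient of $xP_{a,c}=ax^2+(y+1/y+c)x+a$ lies in $[-2a,2a]$, so both roots in $x$ have modulus~1.
The mean of $\log|P_{a,c}|$ over $|x|=1$ is thus $\log a$ for every such~$y$.
\end{proof}

Suppose that $a>|1-c/2|$. The part of the real curve
\begin{equation}\label{oval}
\cosh u=a\cos\theta+\frac c2
\end{equation}
with $0\le\theta\le\pi$ and $u\ge0$ is the graph of a decreasing function. It runs from the $u$-axis to the $\theta$-axis,
and we denote it, with this orientation, by $\gamma_{a,c}$. Definition \eqref{half} says that the area under it is
\begin{equation}\label{area}
\int_{\gamma_{a,c}}u\,\d\theta=\pi\m^-(P_{a,c}).
\end{equation}

\begin{lemma}\label{two}
For $0<k<4$ and $a>1$,
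$$
\int_{\gamma_{1,k}}u\,\d\theta=\pi\m(P_k)
\quad\text{and}\quad
\int_{\gamma_{a,0}}u\,\d\theta=\frac\pi2\log a.
$$
\end{lemma}

\begin{proof}
By \eqref{half} we have $\m^+(P_{1,k})=0$, and the substitution $\theta\mapsto\pi-\theta$ gives $\m^+(P_{a,0})=\m^-(P_{a,0})$.
Now use \eqref{sum}, \eqref{area} and Lemma~\ref{loga}.
\end{proof}

\section{Relations of areas}\label{areas}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Put $\alpha=\sqrt{4+k}$ and $\beta=\sqrt{4-k}$, so that $a=\alpha/\beta$ and $c=k/\beta$.
From $\alpha^2+\beta^2=8$ we get $\alpha+\beta\le4$, hence $k=\frac12(\alpha^2-\beta^2)\le2(\alpha-\beta)$, that is, $c\le2(a-1)$.
By Lemma~\ref{loga} and \eqref{sum}, $\m^-(P_{a,c})+\m^+(P_{a,c})=\log a$. This gives the second equality of the theorem.

For the first, let $(p,r)=(\sqrt k\sin\phi,\sqrt k\cos\phi)$, $0\le\phi\le\pi/2$, run over a quarter of the circle $p^2+r^2=k$.
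Define $\theta_1,\theta_2\in[0,\pi/2)$ and $u_1,u_2\ge0$ by
$$
2\sin\theta_1=\alpha\sin\theta_2=p, \qquad 2\sinh u_1=\beta\sinh u_2=r.
$$
Since $4+r^2=\alpha^2-p^2$ and $\beta^2+r^2=4-p^2$, we have
\begin{equation}\label{cross}
2\cosh u_1=\alpha\cos\theta_2, \qquad \beta\cosh u_2=2\cos\theta_1.
\end{equation}
The duplication and addition formulas give
\begin{align*}
\cosh2u_1-\cos2\theta_1&=\tfrac12(r^2+p^2)=k/2,\\
\beta^2\cosh2u_2-\alpha^2\cos2\theta_2&=\beta^2-\alpha^2+2(r^2+p^2)=0,\\
2\beta\cosh(u_1+u_2)-2\alpha\cos(\theta_1+\theta_2)&=r^2+p^2=k;
\end{align*}
in the last line, $2\beta\cosh u_1\cosh u_2$ cancels $2\alpha\cos\theta_1\cos\theta_2$ by \eqref{cross}.

All five relations are of the form \eqref{oval}. As $\phi$ grows, $\theta_1$ and $\theta_2$ increase from $0$, while $u_1$ and $u_2$ decrease to~$0$.
Therefore the points
$$
(\theta_2,u_1),\quad(\theta_1,u_2),\quad(2\theta_1,2u_1),\quad(2\theta_2,2u_2),\quad(\theta_1+\theta_2,u_1+u_2)
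$$
trace, once each, the respective arcs
$$
\gamma_{\alpha/2,0},\quad\gamma_{2/\beta,0},\quad\gamma_{1,k},\quad\gamma_{a^2,0},\quad\gamma_{a,c}.
$$
By \eqref{area} and Lemma~\ref{two},
\begin{align*}
\pi\m^-(P_{a,c})
&=\int(u_1+u_2)\,\d(\theta_1+\theta_2)\\
&=\int u_1\,\d\theta_2+\int u_2\,\d\theta_1+\int u_1\,\d\theta_1+\int u_2\,\d\theta_2\\
&=\frac\pi2\log\frac\alpha2+\frac\pi2\log\frac2\beta+\frac\pi4\m(P_k)+\frac\pi8\log a^2\\
&=\frac\pi4\bigl(\m(P_k)+3\log a\bigr).
\qedhere
\end{align*}
\end{proof}

\section{Ramanujan's modular equation}\label{modular}

In this section we convert the area under $\gamma_{\sqrt7,3}$ into an integral along a vertical line in the upper half-plane.

Let $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$, and set $A=\eta(\tau)/\eta(7\tau)$, $B=\eta(3\tau)/\eta(21\tau)$.
Ramanujan's equation \cite[p.~236, Entry~68]{Be94} is
\begin{equation}\label{ram}
AB+\frac7{AB}=\frac{A^2}{B^2}+\frac{B^2}{A^2}-3;
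\end{equation}
see also Remark~\ref{rem} below. We work with the holomorphic logarithm of $7^{-1/4}A$ given by
\begin{equation}\label{ell}
\ell(\tau)=-\frac{\pi i\tau}2-\frac{\log7}4-\sum_{m,n\ge1}\frac{q^{mn}-q^{7mn}}m.
\end{equation}
It is real on the imaginary axis and satisfies
\begin{equation}\label{laws}
\ell(-\ol\tau)=\ol{\ell(\tau)},\qquad
\ell(\tau+1)=\ell(\tau)-\frac{\pi i}2,\qquad
\ell\Bigl(-\frac1{7\tau}\Bigr)=-\ell(\tau),
\end{equation}
the last because $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$. Also, $\Re\ell$ is invariant under $\Gamma_0(7)$, since $A^{24}=\Delta(\tau)/\Delta(7\tau)$ is.

Write $\ell_1(\tau)=\ell(\tau)$ and $\ell_3(\tau)=\ell(3\tau)$. Then \eqref{ram} becomes
\begin{equation}\label{ram2}
\cosh(2\ell_3-2\ell_1)=\sqrt7\cosh(\ell_1+\ell_3)+\frac32.
\end{equation}
We shall integrate the usual regulator form
$$
\omega=\Re\ell_1\,\d\Im\ell_3-\Re\ell_3\,\d\Im\ell_1.
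$$
It is smooth on the upper half-plane, and it is closed because $\d\omega=\Im(\d\ell_1\wedge\d\ell_3)=0$.

Consider the two half-circles
$$
C:|\tau|^2=\frac1{21} \quad\text{and}\quad C':\Bigl|\tau-\frac13\Bigr|^2=\frac1{63}.
$$
Their highest points are $\tau_0=i/\sqrt{21}$ and $\tau_2=1/3+i/\sqrt{63}$, and they meet at $\tau_1=(9+i\sqrt3)/42$.
The reflection in $C'$ is
$$
\sigma\tau=\frac13+\frac1{63(\ol\tau-1/3)}=\frac{7\ol\tau-2}{21\ol\tau-7}.
$$

\begin{lemma}\label{reflect}
For $j=1,3$ we have $\ell_j(\sigma\tau)=-\ol{\ell_j(\tau)}$. In particular, $\sigma^*\omega=-\omega$, and $\Re\ell_1=\Re\ell_3=0$ on~$C'$.
\end{lemma}

\begin{proof}
With $z=-\ol\tau$ we have
$$
-\frac1{7\sigma\tau}=\frac{3z+1}{-7z-2}
\quad\text{and}\quad
3\sigma\tau=1-\frac1{7(3z+1)}.
$$
As $\bigl(\begin{smallmatrix}3&1\\-7&-2\end{smallmatrix}\bigr)\in\Gamma_0(7)$, the rules \eqref{laws} give $\Re\ell_j(\sigma\tau)=-\Re\ell_j(\tau)$ for both~$j$.
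The holomorphic function $\ell_j(\tau)+\ol{\ell_j(\sigma\tau)}$ thus has zero real part, so it is an imaginary constant.
It is real on $C'$, so it vanishes.
\end{proof}

\begin{lemma}\label{contour}
The integral $I=\int_{1/3}^{1/3+i\infty}\omega$ along the vertical line converges, and there is an odd integer $N$ such that
$$
N\,\m^-(P_{\sqrt7,3})=\frac13\log7-\frac2\pi I.
$$
\end{lemma}

\begin{proof}
We integrate $\omega$ around the closed path
$$
\tau_0\to\tau_1\to\tau_2\to\tfrac13+iT\to iT\to\tau_0
$$
and let $T\to\infty$. The first side follows $C$, the second follows $C'$, and the others are straight.
The second side contributes nothing by Lemma~\ref{reflect}. Neither does the last, on which $\ell_1$ and $\ell_3$ are real.

On $C$ we have $3\tau=1/(7\ol\tau)$, so $\ell_3=-\ol{\ell_1}$ by \eqref{laws}. There we can write
$$
\ell_1=-\frac u4-\frac{i\theta}2,\qquad \ell_3=\frac u4-\frac{i\theta}2
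$$
with $u,\theta$ real. Then $\omega=\frac14u\,\d\theta$, and \eqref{ram2} reads $\cosh u=\sqrt7\cos\theta+\frac32$.
We have $\theta=0$ at $\tau_0$, and $u=0$ at $\tau_1$ by Lemma~\ref{reflect}.
The equation excludes $\theta=\pm\pi$, so $(\theta,u)$ stays on the oval formed by $\gamma_{\sqrt7,3}$ and its three images under reflections in the axes.
A path on this oval from one axis to the other is homotopic, within the oval, to an odd number of consecutive quarters.
Each quarter, taken clockwise, contributes $\pi\m^-(P_{\sqrt7,3})$ to $\int u\,\d\theta$.
The first side therefore gives $\frac\pi4N\m^-(P_{\sqrt7,3})$ for an odd integer $N$, possibly negative.

On the line $\tau=1/3+it$, expansion \eqref{ell} shows that $\omega$ decays exponentially as $t\to\infty$.
The reflection $\sigma$ acts on this line by $t\mapsto1/(63t)$. It exchanges the parts above and below $\tau_2$, reverses the orientation
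and changes the sign of~$\omega$. Hence $I$ converges, and the third side tends to $I/2$.

On the fourth side, \eqref{ell} gives, uniformly,
\begin{align*}
\omega&=\biggl(-\frac{3\pi}2\Bigl(\frac{\pi T}2-\frac{\log7}4\Bigr)+\frac\pi2\Bigl(\frac{3\pi T}2-\frac{\log7}4\Bigr)+o(1)\biggr)\d\Re\tau\\
&=\Bigl(\frac\pi4\log7+o(1)\Bigr)\d\Re\tau,
\end{align*}
so this side tends to $-\frac\pi{12}\log7$. The five contributions add up to zero, which is the assertion.
\end{proof}

\begin{remark}\label{rem}
Lemma~\ref{reflect} also gives a quick proof of \eqref{ram}. By the standard criterion for eta quotients,
$AB=q^{-1}-1+O(q)$ and $B^2/A^2=q^{-1}+2+O(q)$ are modular functions on $\Gamma_0(21)$.
So is the difference $F$ of the two sides of \eqref{ram2}, which is holomorphic on the upper half-plane and is $O(q)$.
By \eqref{laws} and Lemma~\ref{reflect}, $|F|$ is invariant under $\tau\mapsto-1/(21\tau)$ and under $\sigma$.
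Thus $F$ vanishes at all four cusps $\infty$, $0$, $\sigma\infty=1/3$, $\sigma0=2/7$, and so $F=0$.
\end{remark}

\section{The $L$-value}\label{Lvalue}

In this section we compute $I$ and finish the proof of Theorem~\ref{th2}.

Let $\chi$ be the nontrivial character modulo~3, for which $L(\chi,1)=\pi/(3\sqrt3)$. The classical theta series
$$
\Theta(\tau)=\sum_{m,n\in\Z}q^{m^2+mn+n^2}=1+6\sum_{m,n\ge1}\chi(m)q^{mn}
$$
(see, for example, \cite{BB91}) is a modular form of weight 1 and character $\chi$ on $\Gamma_0(3)$, and it satisfies
\begin{equation}\label{inv}
\Theta\Bigl(\frac i{3t}\Bigr)=\sqrt3\,t\,\Theta(it), \qquad t>0.
\end{equation}
Put $g(\tau)=\frac16\bigl(7\Theta(7\tau)-\Theta(\tau)\bigr)$.

\begin{lemma}\label{swap}
We have
$$
I=3\pi\int_0^\infty\bigl(g(iv)^2-1\bigr)\,v\,\d v.
$$
\end{lemma}

\begin{proof}
Let $\psi(n)=\varepsilon(n)=1$ if $7\nmid n$, and $\psi(n)=0$, $\varepsilon(n)=-6$ if $7\mid n$.
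The double sum in \eqref{ell} can be written in two ways,
\begin{equation}\label{twoways}
\sum_{m,n\ge1}\frac{\varepsilon(m)}m\,q^{mn}=\sum_{\mu,\nu\ge1}\frac{\psi(\nu)}\mu\,q^{\mu\nu}.
\end{equation}
Using $\chi(7)=1$ in the first line and \eqref{inv} in the second, we also have
\begin{align}
\sum_{m,\mu\ge1}\varepsilon(m)\chi(m)e^{-2\pi m\mu v}&=1-g(iv),
\label{g1}\\
\sum_{n,\nu\ge1}\chi(n)\psi(\nu)e^{-2\pi n\nu/(21v)}
&=\frac16\biggl(\Theta\Bigl(\frac i{21v}\Bigr)-\Theta\Bigl(\frac i{3v}\Bigr)\biggr)=\sqrt3\,v\,g(iv).
\label{g2}
\end{align}
Set $D=\sum_{m\ge1}\varepsilon(m)\chi(m)/m^2$; this constant will cancel.

On the line $\tau=1/3+it$, the rules \eqref{laws} give $\ell_3=-\ell(i/(21t))-\pi i/2$, whose imaginary part is constant.
So only the second term of $\omega$ survives, and
\begin{equation}\label{three}
I=\int_0^\infty\ell\Bigl(\frac i{21t}\Bigr)h(t)\,\d t
=\int_0^\infty\Bigl(\frac\pi{42t}-\frac{\log7}4-S(t)\Bigr)h(t)\,\d t,
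\end{equation}
where $h(t)\,\d t=\d\Im\ell(1/3+it)$. By \eqref{twoways} and $\sin(2\pi n/3)=\frac{\sqrt3}2\chi(n)$,
$$
h(t)=\pi\sqrt3\sum_{m,n\ge1}\varepsilon(m)\chi(mn)\,n\,e^{-2\pi mnt},
\qquad
S(t)=\sum_{\mu,\nu\ge1}\frac{\psi(\nu)}\mu\,e^{-2\pi\mu\nu/(21t)}.
$$

By Lemma~\ref{reflect}, the form $h(t)\,\d t$ is invariant under the orientation-reversing map $t\mapsto1/(63t)$.
Hence $h$ decays exponentially at both ends, and
$$
\int_0^\infty h(t)\,\d t=0, \qquad \int_0^\infty h(t)\,\frac{\d t}t=-63\int_0^\infty h(t)\,t\,\d t.
$$
For $s>2$, termwise integration gives
$$
\int_0^\infty h(t)\,t^{s-1}\,\d t=\pi\sqrt3\,\frac{\Gamma(s)}{(2\pi)^s}\,L(\chi,s-1)\sum_{m\ge1}\frac{\varepsilon(m)\chi(m)}{m^s},
$$
and letting $s\to2$ we find $\int_0^\infty h(t)\,t\,\d t=D/12$. Thus \eqref{three} reduces to
\begin{equation}\label{ISh}
I=-\frac{\pi D}8-\int_0^\infty S(t)h(t)\,\d t.
\end{equation}

Next we multiply out $S(t)h(t)$ and make the Rogers--Zudilin substitution $t=\mu v/n$ in each term:
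$$
\frac n\mu\int_0^\infty e^{-2\pi mnt}\,e^{-2\pi\mu\nu/(21t)}\,\d t
=\int_0^\infty e^{-2\pi m\mu v}\,e^{-2\pi n\nu/(21v)}\,\d v.
$$
Summation and integration may be interchanged by absolute convergence. Indeed, after all coefficients of $S$ and $h$ are replaced by their moduli,
at each end of $(0,\infty)$ one of the two series decays exponentially and the other grows at most like a power.
The new quadruple sum is the product of \eqref{g1} and \eqref{g2}, so
\begin{align*}
\int_0^\infty S(t)h(t)\,\d t
&=3\pi\int_0^\infty\bigl(1-g(iv)\bigr)g(iv)\,v\,\d v\\
&=3\pi\int_0^\infty\bigl(1-g(iv)^2\bigr)v\,\d v-3\pi\int_0^\infty\bigl(1-g(iv)\bigr)v\,\d v.
\end{align*}
By \eqref{g1}, the last integral equals $\zeta(2)D/(4\pi^2)=D/24$. On substituting into \eqref{ISh}, the two multiples of $D$ cancel.
\end{proof}

\begin{lemma}\label{square}
We have
$$
48\int_0^\infty\bigl(g(iv)^2-1\bigr)\,v\,\d v=-4L'(f_{21},0)-\frac13\log7.
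$$
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{id}
48g(\tau)^2=49\Theta(7\tau)^2-\Theta(\tau)^2-84f_{21}(\tau).
\end{equation}
Both sides lie in $M_2(\Gamma_0(21))$. As $\Gamma_0(21)$ has index 32, the valence formula shows that a nonzero form in this space
vanishes at $\infty$ to order at most $2\cdot32/12<6$. Modulo $q^6$ we have $\Theta(7\tau)\equiv1$ and
$$
g\equiv1-q-q^3-q^4, \qquad \Theta^2\equiv1+12q+36q^2+12q^3+84q^4+72q^5.
$$
In view of \eqref{f21}, both sides of \eqref{id} are $48(1-2q+q^2-2q^3+2q^5)+O(q^6)$. This proves the claim.

With $\Phi(v)=v^2\bigl(\Theta(iv)^2-1\bigr)$, identity \eqref{id} takes the form
$$
48\bigl(g(iv)^2-1\bigr)v=\frac{\Phi(7v)-\Phi(v)}v-84f_{21}(iv)\,v.
$$
Here $\Phi(\infty)=0$, and $\Phi(0^+)=1/3$ by \eqref{inv}. The first term on the right therefore gives a Frullani integral, with value
$\bigl(\Phi(\infty)-\Phi(0^+)\bigr)\log7=-\frac13\log7$. The second term integrates to $-4L'(f_{21},0)$ by \eqref{fe}.
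\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Lemmas~\ref{swap} and~\ref{square} give $I=-\frac\pi4L'(f_{21},0)-\frac\pi{48}\log7$. By Lemma~\ref{contour},
\begin{equation}\label{last}
N\,\m^-(P_{\sqrt7,3})=\frac12L'(f_{21},0)+\frac38\log7
\end{equation}
with $N$ odd. A rough estimate shows that $N=1$. The Euler factors of $L(E,2)$ are positive.
The factor at $2$ is $8/11$ by \eqref{f21}, and the factor at an odd prime $p$ is at most $(1-p^{-3/2})^{-2}$ by Hasse's bound $|a_p|\le2\sqrt p$. Hence
$$
0<L(E,2)<\biggl(\sum_{n\text{ odd}}n^{-3/2}\biggr)^2<\biggl(1+\frac12\int_1^\infty t^{-3/2}\,\d t\biggr)^2=4.
$$
By \eqref{fe} we get $0<\frac12L'(f_{21},0)<21/(2\pi^2)<1.1<\frac34\log7$, so the right-hand side of \eqref{last} lies strictly between $0$ and $\frac98\log7$.
On the other hand, $\m(P_3)\ge0$ by \eqref{sum}, so Theorem~\ref{th1} gives $\m^-(P_{\sqrt7,3})\ge\frac38\log7$.
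Therefore $0<N<3$, and $N=1$.
\end{proof}

\section{Conclusion}\label{final}

The expansion in Section~\ref{areas} is a real-variable form of the bi-additivity of the regulator,
which is a familiar source of identities between Mahler measures (see \cite{LR07} and \cite[Section~5]{LSZ}).
The regulator argument of \cite[Section~5]{LSZ} determines the coefficient of $\log a$ only as an unspecified rational number.
With real arcs, each of the four pieces is an explicit area, and the coefficient comes out exactly.

Samart \cite{Sa20} has found a counterpart of Theorem~\ref{th1} for $k>4$, and Meemark and Samart \cite{MS20} have proved further identities
for the family $P_{a,c}$. Their proofs again rely on elliptic integrals of the third kind.
We have not treated these identities, and it is natural to ask whether they too come from a decomposition of areas.

\end{document}
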